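\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{construction}[thm]{Construction}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\bL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sz}{\mathsf z}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
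\newcommand{\wE}{\widetilde E}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\HT}{\mathrm{HT}}

\begin{document}

\title[Local systems on $p$-adic elliptic curves]{A spectral curve construction of $p$-adic local systems on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be any elliptic curve over a complete algebraically closed extension of $\Qp$. We construct a pro-\'etale $\Qp$-local system of rank two on $E$ whose algebraic monodromy group contains $\mathrm{SL}_2$ and whose geometric Sen operator is regular semisimple at every point. It cannot be obtained from local systems with commutative monodromy and from period maps by tensor operations. The construction uses a double cover of the Fargues--Fontaine curve branched at four points, which we find by solving a period problem with the implicit function theorem.
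\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper answers the following question negatively: on a $p$-adic elliptic curve, does semisimple monodromy force the geometric Sen operator of a local system to be nilpotent? We give a counterexample on every elliptic curve, whatever its reduction type. Throughout, $p$ is any prime and $C$ is a complete algebraically closed extension of $\Qp$. Varieties over $C$ are viewed as rigid spaces, and a \emph{local system} is a pro-\'etale $\Qp$-local system of finite rank. It need not contain a $\Zp$-lattice.

\subsection{Background}

De Jong \cite{dJ} showed that a rigid space can have many more local systems than its finite \'etale covers account for. The Gross--Hopkins period map gives one on $\mathbb P^1_C$ with monodromy group $\mathrm{SL}_2(\Qp)$. Thus describing all local systems is a real problem even in genus $0$ and $1$.

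The basic invariant of a local system $\bL$ is its geometric Sen operator, or canonical Higgs field,
\[\Theta_{\bL}:\bL\otimes\hO\to\bL\otimes\hO\otimes\Omega^1(-1).\]
The coefficients of its characteristic polynomial are global symmetric differentials. On $\mathbb P^1$ it is therefore nilpotent, while on an elliptic curve $E$ its eigenvalues are invariant $1$-forms.

There are two standard sources of local systems on $E$. Those with a lattice, and more generally the tempered ones \cite{And}, have commutative monodromy. Those pulled back from period domains \cite{RZ} can have large monodromy, but their Sen operators are nilpotent. Indeed, Liu and Zhu \cite[Th.~2.1]{LZ} proved nilpotence for local systems defined over a finite extension of $\Qp$, and nilpotence is preserved by pull-back. In all these examples, nonzero eigenvalues are accounted for by characters.

\begin{question}\label{q:main}
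Let $\bL$ be a local system on an elliptic curve over $C$ whose algebraic monodromy group is connected and semisimple. Must $\Theta_{\bL}$ be nilpotent?
\end{question}

We know of no earlier statement of this question in print, but it has a classical counterpart. Under the analogy between the Fargues--Fontaine curve and the twistor line, local systems correspond to harmonic maps and $\det\Theta$ to the Hopf differential. In that setting there are non-abelian harmonic tori with nonzero Hopf differential. The best known are the Gauss maps of Wente's counterexamples to Hopf's conjecture \cite{Wen}.

\subsection{Main results}

\begin{thm}\label{thm:main}
Every elliptic curve $E$ over $C$ carries a local system $\bL$ of rank two with the following properties.
\begin{enumerate}
\item The $\hO$-module $\bL\otimes\hO$ is a direct sum of two line bundles, on which $\Theta_{\bL}$ acts by $\kappa$ and $-\kappa$ for some nonzero $\kappa\in H^0(E,\Omega^1)(-1)$.
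\item The algebraic monodromy group of $\bL$ contains $\mathrm{SL}_2$.
\end{enumerate}
In particular, the trace zero part of $\operatorname{End}(\bL)$ has algebraic monodromy group $\mathrm{PGL}_2$ and answers Question \ref{q:main} negatively.
\end{thm}

So the eigenspace decomposition of the Sen operator does not lift to the local system, even after a finite \'etale cover and an extension of coefficients. It follows that the two standard sources do not generate everything.

\begin{cor}\label{cor:main}
For no finite extension $K/\Qp$ is $\bL\otimes K$ a subquotient of a finite sum $\bigoplus_i\mathbb A_i\otimes_K\mathbb N_i$ of $K$-local systems in which every $\mathbb A_i$ has commutative monodromy and every $\mathbb N_i$ has nilpotent Sen operator.
\end{cor}

We obtain $\bL$ as a family, parametrized by $E$, of trivial rank two bundles on the Fargues--Fontaine curve $X$. Each member is the direct image of a line bundle on one fixed double cover of $X$. Near the point $\infty\in X$ this cover is pulled back from $E\to E/\{\pm1\}$, and away from $\infty$ it splits. The family is first defined over the perfectoid cover of $E$. Descent to $E$ is a nonlinear condition on the branch points, whose linearization is the \v Cech complex of a trivial bundle on $X$.

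We prove existence only. We do not classify the local systems on $E$.

\subsection{Comparison with previous works}

\begin{itemize}
\item Heuer, Mann and Werner \cite{HMW} describe the Higgs bundles attached to representations of the profinite fundamental group of an abeloid variety. The local system $\bL$ has no lattice, so it lies outside that correspondence. It also does not descend to a finite extension of $\Qp$, even when $E$ does, by \cite{LZ}.

\item The strategy is taken from integrable systems. Spectral curves of harmonic tori and their period conditions are due to Hitchin \cite{Hit}. Producing periodic flows from covers of an elliptic curve by means of the Weierstrass zeta function goes back to Krichever \cite{Kri} and Treibich--Verdier \cite{TV}. Solving a period problem by the implicit function theorem at a degenerate configuration is the method of Traizet \cite{Tra}.

\item The period map in \S\ref{sec:periods} is the construction of Coleman \cite{Colem} and Colmez \cite{Colmez}, carried out in families. To define the descent datum we exponentiate a connection with a simple pole at $\infty$ over an analytic piece of $X$. This technique underlies the Riemann--Hilbert correspondence of Chen, Liu, Wang, Yu and Zhu \cite{CLWYZ}. We need it only in rank one, where we carry it out directly.
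\end{itemize}

\subsection{Organization of the paper}

Section \ref{sec:FF} collects facts on the Fargues--Fontaine curve and the Sen operator. In \S\ref{sec:periods} we spread $E$ and its periods over a disc around $\infty$. The period problem is solved in \S\ref{sec:spectral}. In \S\ref{sec:bundle} we construct the family of bundles and prove that all its members are semistable. The main results are deduced in \S\ref{sec:proof}.

\section{The Fargues--Fontaine curve and the Sen operator}\label{sec:FF}

\subsection{Bundles and local systems}

For a perfectoid space $S$ over $C$, let $X_S=Y_S/\varphi^{\mathbb Z}$ be the adic Fargues--Fontaine curve of $S^\flat$. We drop the subscript when $S=\Spa C$. The element $\xi=p-[p^\flat]$ cuts out a divisor $\infty\cong S$. A geometric point means a map from $\Spa(C',\cO_{C'})$, with $C'/C$ complete and algebraically closed. We use the following results of Fargues--Fontaine and Kedlaya--Liu; see \cite{FF}, \cite{KL} and \cite[\S II.2]{FS}.

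\begin{thm}\label{thm:FF}
\begin{enumerate}
\item Every vector bundle on $X_{C'}$ is a direct sum of bundles $\cO(r)$, $r\in\mathbb Q$. We have $H^0(\cO)=\Qp$ and $H^1(\cO)=0$, and $H^0(\cO(r))=0$ exactly when $r<0$. Classical points have degree one, and their completed local rings are discrete valuation rings containing $\overline{\mathbb Q}_p$.
\item The degree of a bundle on $X_S$ is locally constant on $S$. The functor $\bL\mapsto\bL\otimes\cO_{X_S}$ is an equivalence from local systems on $S$ to bundles on $X_S$ that are trivial at all geometric points.
\end{enumerate}
\end{thm}

In particular, a rank two bundle of even degree on $X_{C'}$ is a sum of line bundles.

\subsection{A disc around infinity}

Fix an integer $N\geq2$. The affinoid $D=\{|\xi|\leq|p|^N\}\subset Y$ embeds in $X$. Let $U\subset X$ be the complement of the locus $|\xi|<|p|^N$ in $D$. It is a quasi-compact open subset. Put
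\[B=D\cap U=\{|\xi|=|p|^N\},\qquad R=\cO(D).\]
We write $D_S,U_S,B_S$ for the preimages in $X_S$. For affinoid $S$, their rings of functions are Banach algebras for the supremum norm, where all points are normalized by $|p|=p^{-1}$. To \emph{shrink $D$} means to increase $N$. A function that is nonzero at $\infty$ becomes a unit after shrinking $D$, and a finite \'etale cover of $D$ becomes split.

For $g\in\cO(B)^\times$, let $\mathcal L(g)$ be the line bundle on $X$ whose sections are pairs $(f,h)$ of functions on $D$ and $U$ with $h=gf$ on $B$. Thus $\mathcal L(\xi)=\cO(-\infty)$.

\begin{lem}\label{lem:Laurent}
\begin{enumerate}
\item For each $C'$ there is a constant $c$ with the following property. For all $f\in\cO(D_{C'})$ and $h\in\cO(U_{C'})$, there is $q\in\Qp$ with
\[\max(\|f-q\|_D,\|h-q\|_U)\leq c\,\|f-h\|_B.\]
In particular, $\|f\|_D\leq c\|f\|_B$.
\item If $g\in\cO(B)$ is close enough to $1$, then $\mathcal L(g)$ is trivial.
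\end{enumerate}
\end{lem}

\begin{proof}
For item (1): The first \v Cech cohomology of an open cover injects into $H^1$. So $(f,h)\mapsto f-h$ is a continuous surjection onto $\cO(B_{C'})$ with kernel $\Qp$. Apply the open mapping theorem, and take $h=0$ for the last assertion.

For item (2): By the same argument, $\log g=f-h$ with $f$ and $h$ small. Now exponentiate.
\end{proof}

\subsection{The Sen operator}\label{ssec:Sen}

Fix an elliptic curve $E$ over $C$. The limit $\wE=\varprojlim_{[p]}E$ is a quasi-compact perfectoid group \cite{BGH}, and $\wE\to E$ is a pro-\'etale torsor under $T=T_pE$. Let $\nu:E_{\text{pro\'et}}\to E_{\text{\'et}}$ be the projection. By \cite[Prop.~3.23 and Lem.~3.24]{Sch}, we have $R^1\nu_*\hO=\Omega^1(-1)$, and the Kummer class of a unit $y$ corresponds to $d\log y$. We write
\[\HT:\Hom(T,C)\to H^1(E,\hO)\to H^0(E,\Omega^1)(-1).\]
The kernel of the second arrow is the subspace $H^1(E,\cO)$.

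Every finite locally free $\hO$-module on a smooth rigid space has a Sen operator \cite{RC,Heu}. It is functorial, compatible with tensor products and pull-backs, and zero on analytic vector bundles. On the line bundle attached to a small character $\exp(f)$ of $T$, it is $\pm\HT(f)$, the sign depending on conventions.

\section{Periods of an elliptic curve over a disc}\label{sec:periods}

\begin{convention}
The exponential and logarithm of a smooth commutative group scheme over a Banach $\Qp$-algebra converge near the origin. Identities between such formal series remain valid for small arguments. Only finitely many series occur below, and ``small'' means small enough for all those under discussion.
\end{convention}

\subsection{The universal vector extension}

Let $\sE$ be an elliptic curve over $R$ with equation
\[\wp'^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3),\qquad e_1+e_2+e_3=0.\]
We identify $\fe=\Lie\sE$ with $R$ by means of $d\wp/\wp'$. Let $\cP$ be the Poincar\'e biextension on $\sE\times\sE$. We view it both as a $\Gm$-torsor and as a line bundle. It is symmetric, and $\cP(x,-)$ is an extension of $\sE$ by $\Gm$.

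Let $0\to V\to\sG\to\sE\to0$ be the universal vector extension. By \cite[Ch.~I]{MM}, its points are pairs $g=(x,\rho)$, where $\rho$ is a splitting of $\Lie\cP(x,-)\to\fe$. Moreover $V=\fe^\vee$, and the $V$-torsor $\sG\to\sE$ is nontrivial on every fiber. Put $\fg=\Lie\sG$, and write $\bar y\in\fe$ for the image of $y\in\fg$.

For small $u\in\fe$, define
\[\sigma(g,u)=\exp(\rho(u))\in\cP(x,\exp u).\]
Let $\sigma'(u,g)\in\cP(\exp u,x)$ be its image under the symmetry. Both sections take sums in either argument to products.

\begin{lem}\label{lem:pairing}
There is a perfect $R$-bilinear form on $\fg$ such that, for small $y$ and $y'$,
\begin{equation}\label{eq:pairing}
\sigma'(\bar y,\exp y')=\exp\langle y,y'\rangle\cdot\sigma(\exp y,\bar y').
\end{equation}
\end{lem}

\begin{proof}
The logarithm of the ratio of the two sections is a biadditive power series, hence a bilinear form. It equals $-y(\bar y')$ if $y\in V$, and $y'(\bar y)$ if $y'\in V$. So $V$ is isotropic and pairs perfectly with $\fg/V$ on either side.
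\end{proof}

The next lemma is the algebraic form of the Weierstrass zeta function.

\begin{lem}\label{lem:zeta}
There are a basis $\ell_0,n$ of $\fg$, with $\bar\ell_0=1$ and $n\in V$, and a section $\sz$ of $\sG$ over $\sE\setminus\{0\}$, such that
\[\sz(-P)=-\sz(P),\qquad d\sz=(\ell_0-\wp\,n)\,d\wp/\wp'.\]
The section $\sz$ has a simple pole at $0$, with polar part $n/u$ at $P=\exp u$.
\end{lem}

\begin{proof}
Since $H^1(\sE,\cO([0]))=0$, there is a section $s$ with at most a simple pole at $0$. Let $\sz$ be the average of $s(P)$ and $-s(-P)$. Its polar part is $n/u$, and $n$ generates $V$ because the torsor is nontrivial on every fiber. The ratio of $d\sz$ to $d\wp/\wp'$ is an even $\fg$-valued function whose only pole has polar part $-n/u^2$. It therefore differs from $-\wp\,n$ by a constant $\ell_0$.
\end{proof}

\subsection{The period map}

\begin{prop}\label{prop:period}
After shrinking $D$, there are an elliptic curve $\sE$ over $R$ as above, with fiber $E$ at $\infty$ and with split $4$-torsion, and homomorphisms
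\[\wE(S)\to\sG(\cO(D_S)),\qquad x\mapsto x^\natural,\]
natural in the affinoid perfectoid space $S$, with the following properties.
\begin{enumerate}
\item The image $\hat x\in\sE(\cO(D_S))$ of $x^\natural$ reduces modulo $\xi$ to the image of $x$ in $E(S)$.
\item There is a $\Zp$-linear map $\Pi:T\to\fg$ with $\gamma^\natural=\exp\Pi(\gamma)$ for small $\gamma$. It has the form
\[\Pi(\gamma)=\xi f(\gamma)\,\ell_0+\eta(\gamma)\,n,\qquad f,\eta\in\Hom(T,R).\]
\item The value $f_\infty\in\Hom(T,C)$ of $f$ at $\infty$ satisfies $\HT(f_\infty)\neq0$. The determinant of $\Pi:T\otimes R\to\fg$ lies in $\xi R^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
The scheme $\sG$ is affine over a projective scheme, and vector bundles on $D_S$ come from projective modules. So $D_S$-valued points of $\sG$ are the same as $\cO(D_S)$-valued points, and we may define $x^\natural$ locally on $S$.

\smallskip\noindent\emph{Good reduction.} Lift a smooth Weierstrass model of $E$ to $W(\cO_{C^\flat})$, and form $\sG$ over that ring. Locally we have $S=\Spa(A,A^+)$ and $x=(x_j)_{j\geq0}$ with $x_j\in\sE(A^+)$. Choose lifts $g_j\in\sG(W(A^{\flat+}))$. Each difference $pg_{j+1}-g_j$ is the sum of an integral element of $V$ and a point that vanishes modulo $\xi$. Since $|\xi|\leq|p|^2$ on $D_S$, these differences lie in a subgroup of $\sG(\cO(D_S))$ which the logarithm identifies with a bounded closed $\Zp$-submodule of $\fg\otimes_R\cO(D_S)$. Hence
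\[x^\natural=g_0+\sum_{j\geq0}p^j(pg_{j+1}-g_j)=\lim_jp^jg_j\]
exists. Two choices of $g_j$ differ by an element of the same subgroup. So $x^\natural$ is independent of the choices, additive and natural.

\smallskip\noindent\emph{Multiplicative reduction.} Write $E=\Gm/q^{\mathbb Z}$ and choose $q^\flat$. Let $\sE$ be the Tate curve with parameter $[q^\flat]$. Then
\[\wE=\big(\varprojlim\Gm\times\Zp\big)/\langle(q^\flat,1)\rangle,\qquad \sG^{\rm an}=(\Gm\times\Ga)/\langle([q^\flat],1)\rangle,\]
and we put $(y^\flat,j)^\natural=([y^\flat],j)$.

\smallskip
In both cases the $4$-torsion splits after shrinking $D$, and item (1) is clear.

For item (2): Naturality for $S=\underline T$ shows that $\gamma\mapsto\gamma^\natural$ is continuous. Its logarithm near $0$ defines $\Pi$. By item (1), the image of $\Pi(\gamma)$ in $\fe$ vanishes at $\infty$.

For item (3): Modulo $\xi$, the point $x^\natural$ is a section over $\wE$ of the torsor $\sG_C\to E$, and $\gamma$ translates it by $\eta_\infty(\gamma)n$. This torsor is analytic and nontrivial. Thus $\eta_\infty\neq0$ and $\HT(\eta_\infty)=0$.

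Next consider the $\hO$-torsor on $E$ of lifts of the tautological point to $\sE(\cO(D_S)/\xi^2)$. It has the section $\hat x$ over $\wE$, and $\gamma$ translates this section by $\xi f_\infty(\gamma)$. So its class is $f_\infty$. Choose a small affinoid in $E$ with an \'etale coordinate $y$ of absolute value $1$ that extends to $\sE$. After extracting the $p$-power roots of $y$, the lift given by $y=[y^\flat]$ is also a section. A generator $\epsilon$ of the Galois group $\Zp(1)$ translates it by $([\epsilon]-1)\,y\partial_y$. Since $[\epsilon]-1$ has a simple zero at $\infty$, the class is locally a unit times the Kummer class of $y$. Hence $\HT(f_\infty)\neq0$.

It follows that $f_\infty$ and $\eta_\infty$ are linearly independent. So $\xi^{-1}\det\Pi$ is nonzero at $\infty$, and we shrink $D$ once more.
\end{proof}

\section{The spectral curve}\label{sec:spectral}

\subsection{A double cover of the disc}

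Let $\tau_i=(e_i,0)$ be the points of order two of $\sE$. Their numbering will be fixed in Lemma \ref{lem:N}. Choose $P_0\in\sE(R)$ with $2P_0=\tau_3$, and put $\beta_0=\tau_2-P_0$. Both points have order four, and
\[P_0-\beta_0=\tau_1,\qquad P_0+\beta_0=\tau_2.\]
The functions $k=1/(\wp-\wp(P_0))$ and $w=\wp'k^2/\wp'(P_0)$ identify $\sE\setminus\{\pm P_0\}$ with the affine curve
\[w^2=Q(k)=\prod_{i=0}^3(k-r_i),\qquad r_0=0,\quad r_i=\frac1{e_i-\wp(P_0)}\ \ (i=1,2,3).\]
The differences $r_i-r_j$, for $i\neq j$, are units.

For small $v\in R$, put $\beta=\beta_0+\exp v$ and define
\[s_\beta:\sE\setminus\{\pm\beta\}\to\sG,\qquad s_\beta(P)=2\sz(P-\beta)+2\sz(P+\beta).\]
This map is odd and lifts multiplication by $4$. Since $\sz$ is odd, we have $2\sz(\tau_i)=0$, and hence $s_{\beta_0}(P_0)=0$. So $\log s_\beta(P_0+\exp u)$ is a convergent power series in $u,v$ without constant term. By Lemma \ref{lem:zeta}, its linear part is
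\begin{equation}\label{eq:linear}
2(u-v)(\ell_0-e_1n)+2(u+v)(\ell_0-e_2n)=u(4\ell_0+2e_3n)+2v(e_1-e_2)n.
\end{equation}

\begin{construction}\label{con:curve}
Let $a\in R^\times$ and $v\in R$ be small. Put
\[k_*=k(\be_{})+\xi/a,\qquad R'=R[w]/(w^2-Q(k_*)),\]
where $k(\be_{})$ denotes the value of $k$ at $\beta$. Let $P=(k_*,w)\in\sE(R')$ be the tautological point. The divisor $[\beta]+[-\beta]$ pulls back to the divisor $\xi=0$ of $R'$.

On $B$, the function $1/k_*=(a/\xi)/(1+k(\beta)a/\xi)$ is small. Hence $R'\otimes_R\cO(B)=\cO(B)\times\cO(B)$. On the two factors, $w$ becomes $\pm w_+$ and $P$ becomes $\pm(P_0+\exp u)$, where
\begin{equation}\label{eq:boundary}
w_+=k_*^2\big(1+O(k_*^{-1})\big),\qquad u=\frac1{\wp'(P_0)k_*}+O(k_*^{-2}).
\end{equation}
Thus $s_\beta(P)$ becomes $\exp(\pm\Psi)$, where
\[\Psi=\Psi(a,v)=\log s_\beta(P_0+\exp u)\in\fg\otimes_R\cO(B),\qquad\bar\Psi=4u.\]
\end{construction}

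By \eqref{eq:linear} and \eqref{eq:boundary}, $\Psi$ is a convergent power series in $a/\xi$ and $v$ with coefficients in $\fg$. In particular it is defined for all small $a$, whether or not $a$ is a unit. We have
\begin{equation}\label{eq:Psi}
\Psi=(a/\xi)\,\ell+v\,n'+(\text{terms of degree}\geq2),
\end{equation}
where $\ell=(4\ell_0+2e_3n)/\wp'(P_0)$ and $n'=2(e_1-e_2)n$ form a basis of $\fg$.

\subsection{The period problem}

Define $\Pi^*:\fg\to\Hom(T,R)$ by $\Pi^*(y)(\gamma)=\langle\Pi(\gamma),y\rangle$. By Lemma \ref{lem:pairing} and Proposition \ref{prop:period}, it is injective, with cokernel of length one supported at $\infty$. We want to choose $a$ and $v$ so that $\Pi^*\Psi$ extends from $B$ to $U$.

Let $\cD\subset\cN$ be the rank two bundles on $X$ that equal $\Hom(T,\cO)$ away from $\infty$ and satisfy
\[\cD(D)=\Pi^*\fg,\qquad\cN(D)=\Pi^*(\xi^{-1}R\ell\oplus Rn').\]
Their degrees are $-1$ and $0$. They do not change when $D$ is shrunk.

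\begin{lem}\label{lem:N}
The points $\tau_i$ can be numbered so that $\cN\cong\cO^2$.
\end{lem}

\begin{proof}
If $\cN$ is not trivial, it has a line subbundle $\mathcal M$ of positive degree. Since $\cD\subset\cO^2$, we have $\mathcal M\not\subset\cD$. Hence $\mathcal M\cap\cD=\mathcal M(-\infty)$ is a line subbundle of $\cD$ of nonnegative degree, and its fiber at $\infty$ is spanned by $\Pi^*\ell$. A rank two bundle of degree $-1$ has at most one line subbundle of nonnegative degree. So only one line in $\fg/\xi\fg$ has to be avoided. The three choices of $\tau_3$ give the three distinct lines spanned by $4\ell_0+2e_in$.
\end{proof}

Fix such a numbering. The \v Cech differential of $\cN$ for the cover $\{D,U\}$ is
\[\begin{split}
\delta:R\oplus R\oplus\Hom(T,\cO(U))&\to\Hom(T,\cO(B)),\\
(a,v,m)&\mapsto\Pi^*\big((a/\xi)\ell+vn'\big)-m.
\end{split}\]
It is surjective because $H^1(\cN)=0$. Since $\cN$ is generated by its global sections, there is $y_0=(a_0,v_0,m_0)\in\ker\delta$ with $a_0(\infty)\neq0$. We shrink $D$ for the last time, so that $a_0\in R^\times$.

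Below, $O(\lambda^j)$ denotes an element whose norm is at most $|\lambda|^j$ times a constant independent of $\lambda$.

\begin{prop}\label{prop:solve}
For every small $\lambda\in\Qp^\times$, there is a triple $(a,v,m)=\lambda y_0+O(\lambda^2)$ with $a\in R^\times$ and
\begin{equation}\label{eq:period}
\langle\Pi(\gamma),\Psi(a,v)\rangle=m(\gamma)|_B\qquad\text{for all }\gamma\in T.
\end{equation}
\end{prop}

\begin{proof}
Write $y=(a,v,m)$. By \eqref{eq:Psi}, the equation has the form $\delta(y)+r(y)=0$, where $r(0)=0$ and
\[\|r(y)-r(y')\|\leq c\max(\|y\|,\|y'\|)\,\|y-y'\|\]
near $0$. A continuous surjection of $\Qp$-Banach spaces has a continuous linear section; choose one, $\delta'$, for $\delta$. For small $\lambda$, the map $y\mapsto\lambda y_0-\delta'r(y)$ is a contraction of the ball of radius $\|\lambda y_0\|$. Its fixed point solves the equation and equals $\lambda y_0+O(\lambda^2)$. In particular, $a=\lambda a_0(1+O(\lambda))$ is a unit.
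\end{proof}

From now on we use these values of $a$ and $v$ in Construction \ref{con:curve}. On $B$ we have
\begin{equation}\label{eq:estimates}
u=O(\lambda),\qquad ak_*=\xi(1+O(\lambda)),\qquad w_+=k_*^2(1+O(\lambda)).
\end{equation}

\begin{lem}\label{lem:branch}
For small $\lambda$, the function $Q(k_*)$ has four zeros in $D$, all of them simple.
\end{lem}

\begin{proof}
Each function $a(k_*-r_i)\in R$ equals $\xi(1+O(\lambda))$ on $B$. By Lemma \ref{lem:Laurent}(2), the ideal sheaf of its zero divisor has degree $-1$. So it has exactly one zero, which is simple. The four zeros are distinct, since the $a(r_i-r_j)$ are units.
\end{proof}

\section{The family of bundles}\label{sec:bundle}

\subsection{Construction and descent}

Fix $\mu\in R^\times$ with $|\mu(\infty)|=p^{-1/2}$, for example the Teichm\"uller lift of a square root of $p^\flat$. Also fix a finite cover of $\wE$ by affinoid perfectoid opens $S_i$.

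\begin{construction}\label{con:bundle}
Let $S$ be affinoid perfectoid and let $x\in\wE(S)$. The invertible $\cO(D_S)\otimes_RR'$-module
\[M_x=\cP(\hat x,4P)\]
is a rank two bundle on $D_S$. On $B_S$ it is the sum of the two line bundles $\cP(\hat x,\exp(\pm4u))$, which have the bases $\sigma(x^\natural,\pm4u)$. For small $\lambda$ these bases are defined over every $S_i$, hence for all $x$.

Write $g_\pm$ for the coordinates of a section $g$ of $M_x$ in these bases. We glue $M_x$ to $\cO_{U_S}^2$ by matching $g$ with $(h_+,h_-)$ when
\begin{equation}\label{eq:glue}
g_+=\mu h_+,\qquad g_-=h_-\qquad\text{on }B_S.
\end{equation}
This gives a rank two bundle $\cF_x$ on $X_S$, compatible with base change in $S$.

Multiplication by $w$ on $D_S$ and $\operatorname{diag}(1,-1)$ on $U_S$ define a map
\[\Phi:\cF_x\to\cF_x\otimes\mathcal L(w_+^{-1})\cong\cF_x(2).\]
The last isomorphism follows from \eqref{eq:estimates} and Lemma \ref{lem:Laurent}(2).
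\end{construction}

\begin{prop}\label{prop:descent}
For small $\lambda$ there is a subgroup $T'=p^jT$ with the following properties.
\begin{enumerate}
\item The pair $(\cF,\Phi)$ is $T'$-equivariant.
\item The bundle $\cF_x$ has degree $-2$ at every geometric point $x$.
\item The restriction of $\cF$ to $\infty$ is the sum of the pull-backs of two analytic line bundles on $E$. The group $T'$ acts on them by its natural action times $\exp(cf_\infty)$ and $\exp(-cf_\infty)$ respectively, for some $c\in C^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
For item (1): The point $s_\beta(P)\in\sG(R'[1/\xi])$ gives a splitting $\rho$ of the map $\Lie\cP(-,4P)\to\fe$ over $R'[1/\xi]$. It has at most a simple pole along $\xi=0$. The image of $\Pi(\gamma)$ in $\fe$ is $\xi f(\gamma)$, so $\rho(\xi f(\gamma))$ has no pole. For $\gamma$ in a small enough $T'$, we may therefore define
\[c_\gamma=\exp\big(\rho(\xi f(\gamma))\big)\in\cP(\hat\gamma,4P)(R').\]
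The map $\gamma\mapsto c_\gamma$ is a homomorphism to $\cP(-,4P)(R')$. Multiplication by $c_\gamma$ is an $R'$-linear isomorphism $M_x\to M_{x+\gamma}$.

By \eqref{eq:pairing} and \eqref{eq:period}, on the two sheets over $B$ we have
\[c_\gamma=\sigma'(\xi f(\gamma),\exp(\pm\Psi))=\exp(\pm m(\gamma))\,\sigma(\gamma^\natural,\pm4u).\]
Since $\sigma(x^\natural,\pm4u)\,\sigma(\gamma^\natural,\pm4u)=\sigma((x+\gamma)^\natural,\pm4u)$, it follows that
\[(c_\gamma g)_\pm=\exp(\pm m(\gamma))\,g_\pm.\]
For small $T'$, the functions $\exp(\pm m(\gamma))$ are units on all of $U$. So the isomorphism extends to $\cF_x\to\cF_{x+\gamma}$. These maps satisfy the cocycle condition and commute with $\Phi$. They are given by convergent series in $\gamma$, so the same formulas apply to $\gamma\in\underline{T'}(S)$.

For item (2): By item (1), the degree is a locally constant function on $\wE/T'$. This quotient is isomorphic to $E$, because multiplication by $p^j$ is an automorphism of $\wE$. It thus suffices to treat $x=0$. There $M_0=R'$ and $\sigma=1$. In the basis $1,w$, the gluing matrix has determinant $-2\mu^{-1}w_+$. Hence $\det\cF_0\cong\mathcal L(w_+)\cong\cO(-2)$.

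For item (3): We have $R'/\xi=C\times C$, with the factors corresponding to $P=\pm\beta(\infty)$. So $\cF|_\infty$ is pulled back from $\cP(-,4\beta(\infty))\oplus\cP(-,-4\beta(\infty))$.

Let $k'=-\wp'k^2$ be the derivative of $k$. It is an odd function, and $k'(\beta)$ is a unit. Near $P=\pm\beta$ we have $\xi=\pm ak'(\beta)\log(P\mp\beta)$ to first order. By Lemma \ref{lem:zeta}, the polar part of $s_\beta(P)$ there is $\pm2ak'(\beta)n/\xi$. So $c_\gamma$ reduces at the two points to
\[\exp(\pm cf_\infty(\gamma))\in\Gm(C),\qquad c=\big(2ak'(\beta)n(1)\big)(\infty)\neq0.\qedhere\]
\end{proof}

\subsection{Semistability}

We now show that no $\cF_x$ has a nonzero section. The idea is that, as $\lambda\to0$, a section must become nearly constant on each of the two sheets over $U$, and that the two constants contradict the choice of $\mu$. To compare the sheets we use four auxiliary sections.

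Let $x$ be the tautological point of $S_i$ and put $A=\cO(D_{S_i})$. On $\sE_A$, consider the degree zero line bundle $\cJ=(\hat x,[4])^*\cP$ and the divisor $H=[P_0]+[-P_0]$. Since $4P_0=0$, the bundle $\cJ$ is canonically trivial along $H$. For $\vartheta\in H^0(\cJ^{-1}(jH))$, the values of $\vartheta/k^j$ at $P_0$ and $-P_0$ form a pair $(c_+,c_-)\in A^2$, which we call its \emph{leading term}.

\begin{lem}\label{lem:sections}
\begin{enumerate}
\item For $j=2$, both $(1,0)$ and $(0,1)$ are leading terms.
\item There is $\zeta\in A$ such that, for $j=1$, both $(\zeta,1)$ and $(\zeta^4-1,0)$ are leading terms.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) holds because $H^1(\cJ^{-1}(H))=0$.

For item (2): The obstruction is given by the connecting map $A^2\to H^1(\cJ^{-1})$. Let $I\subset A$ be the ideal of the locus $4\hat x=0$. We have $\cJ\cong\cP(4\hat x,-)$. The first direct image of $\cP^{-1}$ is a line bundle on the zero section, and its formation commutes with base change. Hence $H^1(\cJ^{-1})$ is killed by $I$, and the obstruction can be computed over $A/I$.

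Over $A/I$ the bundle $\cJ^{-1}$ is trivial. Let $s$ be the trivialization with value $1$ at $-P_0$, and let $\bar\zeta$ be its value at $P_0$. The fourth power $\cJ^{-4}=(4\hat x,[4])^*\cP^{-1}$ has a canonical trivialization with value $1$ at both points. This must be $s^4$, so $\bar\zeta^4=1$. The section $ks$ has leading term $(\bar\zeta,1)$. Thus any lift $\zeta$ of $\bar\zeta$ works.
\end{proof}

Fix such sections for each $i$. They do not depend on $\lambda$. In the trivializations dual to $\sigma(x^\natural,\pm4u)$, each $\vartheta/k^j$ is a convergent power series in $u$ over $A$, with constant term $c_\pm$. By \eqref{eq:estimates}, the coordinates of $\vartheta(P)$ on the two sheets over $B_{S_i}$ therefore satisfy
\begin{equation}\label{eq:theta}
\vartheta_\pm=k_*^j\big(c_\pm+O(\lambda)\big).
\end{equation}
Pull-back does not increase supremum norms. So this estimate, and the bounds on $c_\pm$, hold uniformly at all geometric points of $\wE$.

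\begin{prop}\label{prop:semistable}
For small $\lambda$, we have $\cF_x\cong\cO(-1)^2$ at every geometric point $x$ of $\wE$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:FF}(1) and Proposition \ref{prop:descent}(2), it suffices to show that $H^0(\cF_x)=0$. Suppose instead that there is a sequence $\lambda\to0$ and, for each of its terms, a geometric point $x$ with a nonzero section $(g,h_+,h_-)$ of $\cF_x$. Embed the countably many fields of definition in a single field $C'$. We work over $C'$, so the constant of Lemma \ref{lem:Laurent}(1) is fixed. Put $A'=\cO(D_{C'})$.

Restriction from $D$ to $B$ is injective by that lemma, so $(h_+,h_-)\neq0$. After scaling by a power of $p$, we may assume
\[1\leq\max(\|h_+\|_U,\|h_-\|_U)<p.\]
By \eqref{eq:glue}, the functions $g_\pm$ are then bounded on $B$, independently of $\lambda$.

For each auxiliary section $\vartheta$, the product $g\,\vartheta(P)$ lies in $A'\otimes_RR'=A'\oplus A'w$. Subtracting its values on the two sheets gives
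\[g_+\vartheta_+-g_-\vartheta_-\in w_+A'.\]
Divide by $k_*^j$ and apply \eqref{eq:estimates} and \eqref{eq:theta}. Since $a$ is a unit of $A'$, we obtain $b\in A'$ with
\[c_+g_+-c_-g_-+O(\lambda)=\xi^{2-j}b\,(1+O(\lambda))\qquad\text{on }B.\]
The left side is bounded, so $b$ is bounded as well. Hence
\begin{equation}\label{eq:key}
c_+g_+-c_-g_-=\xi^{2-j}b+O(\lambda)\qquad\text{on }B.
\end{equation}

First take the two sections with $j=2$. By \eqref{eq:key} and \eqref{eq:glue}, each $h_\pm|_B$ is within $O(\lambda)$ of an element of $A'$. Lemma \ref{lem:Laurent}(1) gives $q_\pm\in\Qp$ with $h_\pm=q_\pm+O(\lambda)$ on $U$. For small $\lambda$, our normalization gives $\max(|q_+|,|q_-|)=1$.

Next take the two sections with $j=1$. Now \eqref{eq:key} says that the element
\[c_+\mu q_+-c_-q_--\xi b\in A'\]
is $O(\lambda)$ on $B$. By Lemma \ref{lem:Laurent}(1) it is $O(\lambda)$ on $D$. Evaluating at $\infty$ yields
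\[\zeta(\infty)\mu(\infty)q_+-q_-=O(\lambda),\qquad(\zeta(\infty)^4-1)\mu(\infty)q_+=O(\lambda).\]
Since $\zeta(\infty)$ is bounded, the first relation shows that $|q_+|$ is bounded away from zero. The second then gives $|\zeta(\infty)|=1$ for small $\lambda$. Returning to the first, we find $|q_-|=p^{-1/2}|q_+|\neq0$. This is impossible for $q_\pm\in\Qp$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Fix $\lambda$ small enough for all the preceding statements, and then choose $T'$ as in Proposition \ref{prop:descent}. By Proposition \ref{prop:semistable} and Theorem \ref{thm:FF}(2), the bundle $\cF(1)$ comes from a $T'$-equivariant local system of rank two on $\wE$. Let $\bL$ be its descent to $\wE/T'\cong E$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
For item (1): The module $\bL\otimes\hO$ is the descent of $\cF(1)|_\infty$. By Proposition \ref{prop:descent}(3) and \S\ref{ssec:Sen}, it is a sum of two line bundles. Their Sen operators are the pull-backs of $\pm c\,\HT(f_\infty)$ along the \'etale map $\wE/T'\to\wE/T$. They are nonzero by Proposition \ref{prop:period}(3).

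For item (2): A connected algebraic subgroup of $\mathrm{GL}_2$ that does not contain $\mathrm{SL}_2$ is solvable. So if the assertion fails, there are a connected finite \'etale cover $E'\to E$, a finite extension $K/\Qp$, and an exact sequence of $K$-local systems
\[0\to\bL_1\to\bL|_{E'}\otimes K\to\bL_2\to0\]
with $\bL_1$ and $\bL_2$ of rank one. For each embedding $K\to C$, one of $\bL_1\otimes_K\hO$ and $\bL_2\otimes_K\hO$ has Sen operator $\kappa$, and the other has $-\kappa$. Put $\mathbb M=\mathcal Hom_K(\bL_1,\bL_2)$. Then the Sen operator of $\mathbb M\otimes_{\Qp}\hO$ is injective. It kills global sections by functoriality, so
\begin{equation}\label{eq:nosection}
H^0(E',\mathbb M\otimes_{\Qp}\hO)=0.
\end{equation}

The component of $\Phi$ from $\bL_1$ to $\bL_2$ is a system of sections of $\mathbb M\otimes_{\Qp}\cO_{X_S}(2)$, compatible for all perfectoid $S\to E'$. By \eqref{eq:nosection} it vanishes at $\infty$, so it is a system of sections of $\mathbb M\otimes_{\Qp}\cO(1)$. Applying \eqref{eq:nosection} twice more places it in $\mathbb M\otimes_{\Qp}\cO(-1)$. Hence it vanishes at every geometric point.

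At a $C$-point of $E'$, multiplication by $w$ therefore preserves $\bL_1\otimes_{\Qp}R\cong K\otimes_{\Qp}R$. It follows that $Q(k_*)$ is a square in $K\otimes_{\Qp}R$. By Lemma \ref{lem:branch}, $Q(k_*)$ is a uniformizer at some classical point of $D$. The completed local ring at that point is a discrete valuation ring containing $K$, so $Q(k_*)$ would be a square there. This is a contradiction.

Finally, the trace zero part of $\operatorname{End}(\bL)$ has algebraic monodromy group $\mathrm{PGL}_2$ by item (2). Its Sen operator has eigenvalues $2\kappa,0,-2\kappa$ by item (1).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:main}}]
Suppose that $\bL\otimes K$ is such a subquotient. After enlarging $K$, every $\mathbb A_i$ has a filtration with quotients of rank one. By Theorem \ref{thm:main}(2), $\bL\otimes K$ is irreducible. So it is a subquotient of a single product $\mathbb A\otimes_K\mathbb N$, with $\mathbb A$ of rank one and $\Theta_{\mathbb N}$ nilpotent. For a fixed embedding $K\to C$, the Sen operator of this product has only one eigenvalue. This contradicts Theorem \ref{thm:main}(1).
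\end{proof}

\end{document}
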